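\documentclass[11pt]{article}
\usepackage[margin=25.5mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Column Subset Selection for Binary Matrices:\\ A Short Proof of the Optimal Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A low rank approximation describes a data matrix by a few basis vectors. In Column Subset Selection (CSS) these vectors have to be columns of the matrix itself. Dan, Hansen, Jiang, Wang and Zhou proved that for rank-$k$ approximation over $\gf(2)$ this restriction increases the error by a factor of at most $\frac k2+1+\frac{k}{2(2^k-1)}$, and that no smaller factor is valid. Their upper bound comes from a long induction with two layers of weighted averaging in each step.

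We prove the same bound in about a page, without induction. We draw all $k$ columns at once, weighting each by the reciprocal of its error in an optimal solution. The Cauchy--Schwarz inequality and a geometric series then give the exact constant.
\end{abstract}

\section{Introduction}

Low rank approximation asks how well a $d\times n$ matrix $\mb A$ can be reproduced by a product $\mb{UV}$ with a small inner dimension $k$. For real matrices and the Frobenius norm, the singular value decomposition gives the answer. This paper concerns binary matrices with arithmetic over $\gf(2)$, where the optimal error is
\begin{equation}\label{eq:opt}
\OPT_k:=\min_{\mb U\in\{0,1\}^{d\times k},\ \mb V\in\{0,1\}^{k\times n}}\|\mb A-\mb{UV}\|_F^2 .
\end{equation}
For a binary matrix or vector $\mb M$, the quantity $\|\mb M\|_F^2$ counts the nonzero entries, and we abbreviate it to $|\mb M|$. Computing $\OPT_k$ is $\mathsf{NP}$-hard already for $k=1$ \cite{DHJWZ,GV}. A natural way to obtain an approximate solution is to take the basis vectors from the data.

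\begin{definition}[CSS over $\gf(2)$]
A \emph{CSS solution} for $\mb A$ is a pair $(\mb P_A,\mb Q)$, where $\mb P_A\in\{0,1\}^{d\times k}$, each column of $\mb P_A$ is a column of $\mb A$, and $\mb Q\in\{0,1\}^{k\times n}$. Its \emph{error} is $\|\mb A-\mb P_A\mb Q\|_F^2$.
\end{definition}

For real matrices, Deshpande, Rademacher, Vempala and Wang \cite{DRVW} showed by volume sampling that the analogous restriction costs a factor of at most $k+1$ in squared Frobenius norm. Over $\gf(2)$, the main theorem of Dan, Hansen, Jiang, Wang and Zhou \cite{DHJWZ} gives the tight factor $1+\lambda_k$, where
\begin{equation}\label{eq:lambda}
\lambda_k:=\frac k2+\frac{k}{2(2^k-1)}=\frac{k\,2^{k-1}}{2^k-1}
=\frac{k}{1+\frac12+\dots+\frac1{2^{k-1}}}.
\end{equation}

Theirs is the only earlier proof of this constant that we know. It optimizes the basis vectors one at a time and carries a three-term additive bound through an induction. Each step averages within the cosets of a subspace and then, with different weights, across the cosets. The second average requires an auxiliary inequality and a case distinction, and the constant is verified through a recurrence.

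Here we prove the theorem, with the same constant and in the same generality, from a single probability distribution on $k$-tuples of columns. This distribution does not depend on the order of the columns, and that symmetry takes the place of the induction. The constant appears directly in the last form in \eqref{eq:lambda}. The proof uses only elementary linear algebra and the Cauchy--Schwarz inequality. The results of \cite{DHJWZ} on the Boolean semiring and on hardness are independent of this theorem, and we do not revisit them.

Section~\ref{sec:related} credits the ideas that we borrow. Section~\ref{sec:css} states the upper and lower bounds and reduces the upper bound to one inequality about random bases. After the conclusion in Section~\ref{sec:conclusion}, we prove that inequality in Section~\ref{sec:technical} and, for completeness, the lower bound in Section~\ref{sec:lower}.

\subsection{Other Related Works}\label{sec:related}

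Averaging over all $k$-tuples of columns goes back to volume sampling \cite{DRVW}. Two later papers on entrywise $\ell_p$ approximation of real matrices are closest to our method. Chierichetti et al.\ \cite{CGKLPW} divide each column of an optimal $\mb V$ by the error of that column, after a perturbation that makes all errors positive. They then select a submatrix of largest absolute determinant and obtain the ratio $k+1$. Dan, Wang, Zhang, Zhou and Ravikumar \cite{DWZZR} average over tuples $J$ with weights $|\det\mb V_J|^p$, starting from the identity that appears below as \eqref{eq:identity}.

Our distribution combines the rescaling of \cite{CGKLPW} with the averaging of \cite{DRVW,DWZZR}, and grouping columns by cosets already occurs in \cite{DHJWZ}. What we add is the analysis in Section~\ref{sec:technical}, which charges the $k$ selected columns to $k$ disjoint parts of the optimal error.

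For the number of nonzero entries as error measure, Bringmann, Kolev and Woodruff \cite{BKW} use a column selection bound of $k+1$ to design bicriteria algorithms. When $\mb U$ need not consist of columns of $\mb A$, problem \eqref{eq:opt} has randomized approximation schemes for fixed $k$ \cite{BBBKLW,FGLPS}. None of these results is needed below.

\section{Column Subset Selection Over $\gf(2)$ by Random Bases}\label{sec:css}

The following theorem is the one we reprove.

\begin{theorem}[Dan et al.\ \cite{DHJWZ}]\label{thm:main}
Let $k\ge1$. Every $\mb A\in\{0,1\}^{d\times n}$ has a CSS solution over $\gf(2)$ with
\[
\|\mb A-\mb P_A\mb Q\|_F^2\le\left(\frac k2+1+\frac{k}{2(2^k-1)}\right)\OPT_k .
\]
\end{theorem}

The constant is best possible for each $k$.

\begin{theorem}[Dan et al.\ \cite{DHJWZ}]\label{thm:lower}
Let $k\ge1$ and $\epsilon>0$. There is a binary matrix for which every CSS solution has error greater than $(1+\lambda_k-\epsilon)\OPT_k$.
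\end{theorem}

We first explain the idea of the upper bound. Fix an optimal pair $(\mb U,\mb V)$ and select $k$ indices at which the columns of $\mb V$ form a basis. Every column of $\mb V$ is a sum of selected columns, and we approximate the corresponding column of $\mb A$ by the same sum of columns of $\mb A$. Beyond $\OPT_k$, each selected column then costs at most its own error times the number of sums in which it occurs.

We take the basis at random and in random order, so these $k$ costs have a common expectation $\mu$. The order also divides the nonzero columns of $\mb V$ into $k$ disjoint layers, where the $t$th layer holds the columns that enter the span when the $t$th basis vector is added. We will see that the expected optimal error in the last layer is at least $\mu$, in the one before it at least $\mu/2$, and so on. Hence $\mu(1+\frac12+\dots+\frac1{2^{k-1}})\le\OPT_k$, that is, $k\mu\le\lambda_k\OPT_k$.

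The formal argument uses the following notation.

\begin{definition}\label{def:notation}
Let $\mb V\in\gf(2)^{k\times n}$ have rank $k$ and columns $\mb v_1,\dots,\mb v_n$. For a tuple $J=(j_1,\dots,j_k)\in[n]^k$ and a matrix $\mb M$ with $n$ columns, let $\mb M_J$ consist of columns $j_1,\dots,j_k$ of $\mb M$, in this order. Call $J$ an \emph{ordered basis} if $\mb V_J$ is invertible. For an ordered basis $J$ and $t\in[k]$, define the following, with $S_0:=\{\mb 0\}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\
\hline
$S_t:=\spn(\mb v_{j_s}:s\le t)$ & Span of the first $t$ basis vectors\\
$H_t:=\spn(\mb v_{j_s}:s\ne t)$ & Hyperplane spanned by the other basis vectors\\
$\mc F_t:=\{j\in[n]:\mb v_j\notin H_t\}$ & Columns whose expansion uses $\mb v_{j_t}$\\
$\mc L_t:=\{j\in[n]:\mb v_j\in S_t\setminus S_{t-1}\}$ & The $t$th layer\\
\hline
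\end{tabular}
\end{center}
\end{definition}

\begin{theorem}\label{thm:technical}
Let $\mb V\in\gf(2)^{k\times n}$ have rank $k$, and let $w_1,\dots,w_n$ be positive real numbers. Draw an ordered basis $J$ with probability proportional to $1/(w_{j_1}\cdots w_{j_k})$. Then
\[
\Ex\left[\sum_{t=1}^k w_{j_t}|\mc F_t|\right]\le\lambda_k\sum_{j=1}^n w_j .
\]
\end{theorem}

We prove this inequality in Section~\ref{sec:technical}. It implies the upper bound as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<k$, selecting all columns, with repetitions, gives error zero. So let $n\ge k$, and let $(\mb U,\mb V)$ attain \eqref{eq:opt}. We may assume that $\mb V$ has rank $k$: the rows of the optimal product lie in some $k$-dimensional subspace of $\gf(2)^n$, and we can take a basis of that subspace as the rows of $\mb V$.

Put $\mb E:=\mb A-\mb{UV}$, with columns $\mb e_1,\dots,\mb e_n$, so that $\sum_j|\mb e_j|=\OPT_k$. For an ordered basis $J$, take $\mb P_A:=\mb A_J$ and $\mb Q:=\mb V_J^{-1}\mb V$. Then
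\begin{equation}\label{eq:identity}
\mb A-\mb A_J\mb Q=(\mb{UV}+\mb E)-(\mb U\mb V_J+\mb E_J)\mb Q=\mb E-\mb E_J\mb Q .
\end{equation}
Column $j$ of $\mb Q$ lists the coordinates of $\mb v_j$ in the basis, so row $t$ of $\mb Q$ is the indicator vector of $\mc F_t$. By the triangle inequality,
\begin{equation}\label{eq:triangle}
|\mb A-\mb A_J\mb Q|\le\OPT_k+\sum_{t=1}^k|\mb e_{j_t}|\,|\mc F_t| .
\end{equation}
Let $\eta>0$ and apply Theorem~\ref{thm:technical} with $w_j:=|\mb e_j|+\eta$. Taking expectations in \eqref{eq:triangle} shows that the least error of a CSS solution is at most $\OPT_k+\lambda_k(\OPT_k+n\eta)$. Letting $\eta\to0$ gives the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The optimal ratio of CSS over $\gf(2)$ follows from a form of volume sampling, as it does over the reals. The volume of $k$ columns of $\mb V$ is taken to be $1$ if they are independent and $0$ otherwise, and it is divided by the product of their (slightly perturbed) errors. The size of the field matters only in one count of cosets, so the proof extends to every finite field (Remark~\ref{rem:q}).

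As in \cite{DHJWZ}, the selection depends on an optimal solution, so the result is an existence statement. The proof does not give a faster way to find the columns than trying all $k$-subsets.

\section{Proof of Theorem~\ref{thm:technical}}\label{sec:technical}

\begin{proof}
Write $w(\mc X):=\sum_{j\in\mc X}w_j$ for $\mc X\subseteq[n]$. We claim that for every $t\in[k]$,
\begin{equation}\label{eq:layer}
\Ex\bigl[w(\mc L_t)\bigr]\ \ge\ 2^{t-k}\,\Ex\bigl[w_{j_t}|\mc F_t|\bigr].
\end{equation}

Fix $t$, condition on all the indices $j_s$ with $s\ne t$, and write $\Ex'$ for the conditional expectation. The conditioning fixes $S_{t-1}$, $H_t$ and $\mc F_t$. The indices that complete the basis are exactly those in $\mc F_t$. Thus $j_t$ takes each value $j\in\mc F_t$ with probability $1/(Zw_j)$, where $Z:=\sum_{j\in\mc F_t}1/w_j$. In particular,
\begin{equation}\label{eq:cost}
\Ex'\bigl[w_{j_t}|\mc F_t|\bigr]=\sum_{j\in\mc F_t}\frac{w_j|\mc F_t|}{Zw_j}=\frac{|\mc F_t|^2}{Z}.
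\end{equation}

The complement of $H_t$ has $2^{k-1}$ vectors, and $S_{t-1}$ is a subspace of $H_t$ with $2^{t-1}$ vectors. So this complement is a disjoint union of $m:=2^{k-t}$ cosets of $S_{t-1}$. Split $\mc F_t$ into classes $\mc C_1,\dots,\mc C_m$, some possibly empty, according to the coset that contains $\mb v_j$. Since $S_t\setminus S_{t-1}=\mb v_{j_t}+S_{t-1}$, the layer $\mc L_t$ is the class that contains $j_t$. Applying Cauchy--Schwarz within each class and then to the class sizes, we get
\begin{equation}\label{eq:cs}
\Ex'\bigl[w(\mc L_t)\bigr]
=\frac1Z\sum_{i=1}^m\Bigl(\sum_{j\in\mc C_i}\frac1{w_j}\Bigr)\Bigl(\sum_{j\in\mc C_i}w_j\Bigr)
\ \ge\ \frac1Z\sum_{i=1}^m|\mc C_i|^2
\ \ge\ \frac{|\mc F_t|^2}{mZ}.
\end{equation}
Comparing \eqref{eq:cost} with \eqref{eq:cs} and averaging over the conditioning proves \eqref{eq:layer}.

Exchanging entries $s$ and $t$ of $J$ preserves its probability and exchanges $w_{j_s}|\mc F_s|$ with $w_{j_t}|\mc F_t|$. Hence $\mu:=\Ex[w_{j_t}|\mc F_t|]$ does not depend on $t$. For every $J$ the layers $\mc L_1,\dots,\mc L_k$ are disjoint, so \eqref{eq:layer} and \eqref{eq:lambda} give
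\[
\sum_{j=1}^n w_j\ \ge\ \sum_{t=1}^k\Ex\bigl[w(\mc L_t)\bigr]\ \ge\ \mu\sum_{t=1}^k2^{t-k}\ =\ \frac{k\mu}{\lambda_k}.
\]
The expectation in the theorem equals $k\mu$, which finishes the proof.
\end{proof}

\begin{remark}\label{rem:q}
Over $\gf(q)$, let the error be the number of nonzero entries. Row $t$ of $\mb Q$ has support $\mc F_t$, so \eqref{eq:triangle} still holds. In the proof above, replace the cosets by the sets $\spn(S_{t-1},\mb v)\setminus S_{t-1}$ with $\mb v\notin H_t$. These partition the complement of $H_t$ into $m=(q^k-q^{k-1})/(q^t-q^{t-1})=q^{k-t}$ parts. The rest is unchanged, and CSS has ratio at most $1+k/(1+q^{-1}+\dots+q^{1-k})$.
\end{remark}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We use the example of \cite{DHJWZ}, with the noise moved into rows of its own to shorten the count.

\begin{proof}
We may assume $\epsilon<1$. Choose an integer $r$ with $n:=r(2^k-1)>2k/\epsilon$. Let $\mb V$ be a $k\times n$ matrix in which every nonzero vector of $\gf(2)^k$ occurs $r$ times as a column. Form $\mb A$ by stacking $(k+1)n$ copies of $\mb V$ above the $n\times n$ identity matrix $\mb I$. Replacing $\mb I$ by zero leaves a matrix of rank $k$, so $\OPT_k\le n$.

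Consider any CSS solution $(\mb A_J,\mb Q)$. If $\mb V_J\mb Q\ne\mb V$, there is a wrong entry in each copy of $\mb V$, and the error is at least $(k+1)n\ge(1+\lambda_k)n$.

If $\mb V_J\mb Q=\mb V$, then $\mb V_J$ is invertible, and $\mb Q=\mb V_J^{-1}\mb V$ also has every nonzero vector $r$ times as a column. Hence $|\mb Q|=rk2^{k-1}=\lambda_kn$. The matrix $\mb I_J\mb Q$ has the rows of $\mb Q$ in positions $j_1,\dots,j_k$ and zero rows elsewhere. It therefore has $\lambda_kn$ ones, at most $k$ of them on the diagonal, and $|\mb I-\mb I_J\mb Q|\ge(1+\lambda_k)n-2k$.

In both cases the error exceeds $(1+\lambda_k-\epsilon)n\ge(1+\lambda_k-\epsilon)\OPT_k$.
\end{proof}

\end{document}
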